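# Kicked Fractional Equations and Irreducibility of Memory in the Universal Map

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kicked equations with Caputo and Riemann–Liouville derivatives are known to be equivalent to universal maps whose formulas involve all past states. We prove that this memory cannot be removed. The result holds for every non-integer order, every continuously differentiable nonlinearity with two simple zeros, and all sufficiently strong kicks. The map then has bounded trajectories such that, for every $d$, the limit set of $d$ consecutive states is the closure of a non-empty open subset of $\mathbb R^d$. These trajectories obey no continuous recurrence of finite order, even asymptotically. For the fractional standard maps of order $1<\alpha<2$, the condition $KT^\alpha\ge14$ suffices.

## 1. Introduction

A formula for the present state may mention the whole past even when a few previous states determine it. The classical universal map is an example: it can be written as a sum over all earlier kicks, or as a recurrence of second order. Whether a map really has memory is therefore a question about its trajectories.

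Tarasov and Zaslavsky [1] derived maps with power-law memory from kicked fractional equations. Tarasov [2] obtained these maps with general Caputo and Riemann–Liouville initial conditions, and later extended the equivalence to all orders [3] and to general kernels [4]. Their cycles, bifurcations and chaotic motion have been studied in detail; see [5] and the review [6]. The equivalence in [2] shows that the whole past is sufficient to compute the present. It does not show that the whole past is necessary.

Some obstructions to finite memory are known. Cong and Tuan [7] showed that Caputo systems in dimension at least two need not generate a dynamical system on their original phase space. Doan and Kloeden [8] constructed one on a function space instead. Song [9] gives lower bounds for the error of finite-state linear predictors of fractional noise. These results leave open whether each trajectory of a fractional map eventually follows a nonlinear rule with finitely many steps, as happens for delay reconstructions of finite-dimensional chaos [10, 11].

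We exclude this possibility. For strong kicks the map has a set of orbits coded by two symbols. This is a Cantor set, yet its projection to any finite number of consecutive states is the closure of its interior. Single solutions of the Cauchy problem accumulate on all of these projections. To our knowledge, this has not been shown before for any fractional map.

The coding comes from the anti-integrable method of Aubry and Abramovici [12]; see also [13]. The closest precedent for the interior is the theorem of Kovač [14] for $d=3$ and Kovač and Tao [15] for all $d$: the convergent subsums of the vectors $(1/k,\dots,1/(k+d-1))$ form a set with non-empty interior. As in their work, we correct errors on successive scales. Our problem is nonlinear, since changing one symbol changes the effect of all the others. Our rounding procedure is modelled on that of Beck and Fiala [16]. Cantor sets with large projections are also familiar from the blenders of Bonatti and Díaz [17].

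Section 2 fixes notation and treats integer orders. Section 3 states the theorem and its consequences. Section 4 constructs the symbolic orbits, and Section 5 measures the influence of remote kicks. Section 6 proves the existence of interior points. Section 7 returns to the Cauchy problem, and Section 8 concludes.

## 2. Integer derivative and universal map with finite memory

Consider the kicked equation

$$D_t^\alpha x(t)+K\,G(x(t))\sum_{k\ge1}\delta(t/T-k)=0 .\tag{1}$$

Put $m=\lceil\alpha\rceil$ and $\kappa=KT^\alpha/\Gamma(\alpha)$. By [2, 3], for $\alpha>1$ the values $x_n=x(nT-0)$ satisfy

$$x_n=P(n)-\kappa\sum_{k=1}^{n-1}(n-k)^{\alpha-1}G(x_k),\qquad n\ge1 .\tag{2}$$

The function $P$ is a linear encoding of the initial data.

- For the Caputo derivative, $P$ is an arbitrary polynomial of degree less than $m$.
- For the Riemann–Liouville derivative with $1<\alpha<2$, it is an arbitrary linear combination of $n^{\alpha-1}$ and $n^{\alpha-2}$.

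For $0<\alpha\le1$ we take (2) with constant $P$ as the definition of the Caputo map. It agrees with the map in [6] after a shift of the index.

The *delay set* $\Omega_d(x)\subset\mathbb R^d$ of a trajectory is the set of limit points of $(x_{n+1},\dots,x_{n+d})$ as $n\to\infty$.

**Proposition 1.** *Let $\alpha=m$ be an integer and let $G$ be continuous. There is a continuous $F$ such that every trajectory satisfies $x_n=F(x_{n-m},\dots,x_{n-1})$ for $n>m$. In particular, $\Omega_d(x)$ has empty interior for $d>m$.*

**Proof.** Let $U(n)=n^{m-1}$ for $n\ge1$ and $U(n)=0$ otherwise. The backward difference $\nabla^m$ annihilates $P$, and $\nabla^mU$ is supported in $\{1,\dots,m\}$. Hence

$$\nabla^mx_n=-\kappa\sum_{j=1}^m(\nabla^mU)(j)\,G(x_{n-j}),\qquad n>m .$$

This is the recurrence. For $d>m$ it confines $\Omega_d(x)$ to the graph of a continuous function. $\square$

## 3. Fractional derivative and universal map with irreducible memory

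Let $G\in C^1(\mathbb R)$ have two simple zeros. Choose disjoint compact intervals $I_0<I_1$, each containing one of these zeros in its interior, on which $G'\ne0$. Call a sequence $s\in\{0,1\}^{\mathbb N}$ *disjunctive* if it contains every finite word. Almost every sequence of fair coin tosses is disjunctive.

**Theorem.** *Let $\alpha>0$ be non-integer. There is $\kappa_0$ such that, for every $\kappa\ge\kappa_0$, there are non-empty compact sets $\Lambda_d\subset\mathbb R^d$, $d\ge1$, with the following properties.*

1. *Each $\Lambda_d$ is the closure of its interior.*
2. *For every $s\in\{0,1\}^{\mathbb N}$ there are initial data $P_s$ for which the Caputo map (2) has $x_n\in I_{s_n}$ for all $n\ge1$. If $s$ is disjunctive, then $\Omega_d(x)=\Lambda_d$ for every $d$.*
3. *The data $P_s$ with disjunctive $s$ form a set of positive Hausdorff dimension.*

*For $1<\alpha<2$ the same holds for the Riemann–Liouville map, with the same sets $\Lambda_d$. For $G=\sin$ and $0<\alpha<2$, $\alpha\neq1$, one can take $\kappa_0=14$, with $I_0=[-\pi/4,\pi/4]$ and $I_1=\pi+I_0$.*

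The proof occupies Sections 4–7. The threshold $\kappa_0$ does not depend on $d$.

**Corollary.** *Let $x$ be the trajectory given by the Theorem for a disjunctive sequence.*

*(a) For every $d$ there is $\varrho_d>0$ such that every continuous $F:\mathbb R^d\to\mathbb R$ satisfies*

$$\limsup_{n\to\infty}|x_n-F(x_{n-d},\dots,x_{n-1})|\ge\varrho_d .$$

*(b) There is no compact metric space $Z$ of finite Hausdorff dimension, with Lipschitz maps $f:Z\to Z$, $h:Z\to\mathbb R$ and a point $z\in Z$, such that $x_n-h(f^n(z))\to0$.*

**Proof.** (a) The set $\Lambda_{d+1}$ contains two points $(y,t\pm\varrho_d)$ with $\varrho_d>0$. Both are limits of delay vectors, and $F(y)$ is at distance at least $\varrho_d$ from one of $t\pm\varrho_d$.

(b) Otherwise $\Lambda_d$ would lie in the image of $Z$ under the Lipschitz map $(h\circ f,\dots,h\circ f^d)$. This image has empty interior when $d>\dim Z$. $\square$

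**Remark 1.** Combined with Proposition 1, the Corollary gives a dichotomy for these $G$. The Caputo map reduces to a continuous finite-step recurrence for all kick strengths if and only if $\alpha$ is an integer.

**Remark 2.** For $1<\alpha<2$ we have $\Gamma(\alpha)<1$, so both fractional standard maps are covered when $KT^\alpha\ge14$. The Caputo logistic map of [6] has kick term $x-Kx(1-x)$. The substitution $x=(1-1/K)\xi$ turns it into (2) with $G(\xi)=\xi(\xi-1)$ and $\kappa=(K-1)T^\alpha/\Gamma(\alpha)$. It is therefore covered for large $K$.

## 4. Inverse kernel and symbolic orbits

From now on $\alpha$ is non-integer and $\beta=1+\alpha$. The polylogarithm

$$u(z)=\sum_{n\ge1}n^{\alpha-1}z^n$$

extends analytically to $\mathbb C\setminus[1,\infty)$. We use two classical formulas [18, §1.11]. First,

$$u(e^w)=\Gamma(\alpha)(-w)^{-\alpha}+\text{a function analytic in }|w|<2\pi .\tag{3}$$

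Second, for $\alpha>1$ and $0<\omega<2\pi$,

$$\frac{u(e^{i\omega})}{\Gamma(\alpha)}=e^{i\pi\alpha/2}\sum_{k\ge0}(2\pi k+\omega)^{-\alpha}+e^{-i\pi\alpha/2}\sum_{k\ge1}(2\pi k-\omega)^{-\alpha}.\tag{4}$$

We also use Kaluza's theorem [19]: if $(V_j)_{j\ge0}$ is positive and log-convex with $V_0=1$, then $1/\sum V_jz^j=1-\sum_{j\ge1}r_jz^j$ with all $r_j\ge0$.

**Proposition 2.** *(a) The function $u$ has no zeros on $\{|z|=1\}\setminus\{1\}$. The number $\nu$ of its zeros in $|z|<1$, counted with multiplicity, satisfies $1\le\nu\le m$. If $\alpha<2$, then $\nu=1$.*

*(b) Let $1/u(z)=\sum_{j\in\mathbb Z}c_jz^j$ be the Laurent expansion just inside the unit circle. Then $c_j$ decays exponentially as $j\to-\infty$. There is a smooth function $c(t)$ on $[1,\infty)$ with $c(j)=c_j$ and*

$$t^{\beta+i}c^{(i)}(t)\to\gamma_i\ne0\quad(t\to\infty),\qquad i=0,1,2,\dots\tag{5}$$

*Moreover, $\|c\|:=\sum|c_j|<\infty$ and $\sum c_j=0$.*

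*(c) If $\alpha<2$, then $\|c\|\le4$.*

**Proof.** (a) For $\alpha<1$,

$$(1-z)u(z)/z=1-\sum_{j\ge1}\big(j^{\alpha-1}-(j+1)^{\alpha-1}\big)z^j .$$

The bracketed coefficients are positive and sum to $1$. So the only zero of $u$ in the closed disc minus $\{1\}$ is the simple zero at $0$.

For $\alpha>1$, the numbers $e^{\pm i\pi\alpha/2}$ are linearly independent over $\mathbb R$. By (4), $u(e^{i\omega})$ is non-zero and stays in a sector of opening less than $\pi$. Apply the argument principle to the unit disc with a small indentation at $1$. By (3), the indentation contributes $\pi\alpha+o(1)$. The rest of the boundary contributes less than $\pi$. Thus $\nu\le(\alpha+1)/2$, and $\nu\ge1$ because $u(0)=0$.

(b) By (a) and (3), $1/u$ is analytic in $\{e^{-2\eta}<|z|<e^{2\eta}\}\setminus[1,\infty)$ for some $\eta>0$, and it tends to $0$ at $1$. Integration over $|z|=e^{-\eta}$ gives the decay for negative $j$. For positive $j$, move the contour out to $|z|=e^\eta$, going around the cut. This gives $c_j=\varphi(j)+O(e^{-\eta j})$, where

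$$\varphi(t)=\int_0^\eta e^{-st}\rho(s)\,ds,\qquad \rho(s)=\frac1\pi\operatorname{Im}\frac1{u(e^s+i0)}\sim-\frac{\sin\pi\alpha}{\pi\Gamma(\alpha)}s^\alpha\quad(s\to0).$$

Differentiation under the integral shows that $\varphi$ satisfies (5). To obtain $c(t)$, add the exponentially small errors $c_j-\varphi(j)$ multiplied by translates of a fixed bump function. Since $\beta>1$, the sequence $c$ is summable, and $\sum c_j=\lim_{z\to1-}1/u(z)=0$.

(c) For $\alpha<1$ put $V_j=(j+1)^{\alpha-1}$. For $1<\alpha<2$ put

$$V_j=(j+1)^{\alpha-1}-j^{\alpha-1}=(\alpha-1)\int_0^1(j+t)^{\alpha-2}dt .$$

Both sequences are log-convex with $V_0=1$. In Kaluza's theorem $\sum r_j\le1$, because $\sum V_jz^j>0$ on $(0,1)$. The function $z/u(z)$ equals $1-\sum r_jz^j$ in the first case and $(1-z)(1-\sum r_jz^j)$ in the second. $\square$

Let $I$ be the convex hull of $I_0\cup I_1$, and let $\mu=\min_{I_0\cup I_1}|G'|$. Choose $g>0$ with $[-g,g]\subset G(I_0)\cap G(I_1)$. We assume

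$$\kappa g>\tfrac12\|c\|\,|I|,\qquad \varepsilon:=\frac{\|c\|}{\kappa\mu}<\frac12 .\tag{6}$$

For the sine function with the intervals in the Theorem, $g=\mu=1/\sqrt2$ and $|I|=3\pi/2$. If $\alpha<2$, then (6) holds for $\kappa\ge14$, since $14>3\sqrt2\,\pi$ and $14>8\sqrt2$.

For $s\in\{0,1\}$ and $|y|\le\kappa g$, let $H_s(y)$ be the solution $x\in I_s$ of $\kappa G(x)=-y$. For $t\in[0,1]$ put $H_t=(1-t)H_0+tH_1$. Then $|H_t'|\le1/(\kappa\mu)$.

Give $Q=[0,1]^{\mathbb Z}$ and $\Sigma=\{0,1\}^{\mathbb Z}$ the product topology. For $\theta\in Q$ consider

$$x_n=H_{\theta_{-n}}\big((c*x)_n\big),\qquad n\in\mathbb Z .\tag{7}$$

Thus $\theta_j$ is the symbol $j$ kicks in the past. For $\theta\in\Sigma$, equation (7) gives $c*x=-\kappa G(x)$, which is the two-sided form of (2). Non-integer symbols are an auxiliary device.

**Proposition 3.** *Equation (7) has a unique solution $x(\theta)\in I^{\mathbb Z}$. It is continuous in $\theta$ for the product topologies, and it is $C^1$ in any finite set of the variables $\theta_j$.*

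**Proof.** Since $\sum c_j=0$, we have $|(c*x)_n|\le\frac12\|c\||I|$ on $I^{\mathbb Z}$. The right side of (7) is therefore a contraction of $I^{\mathbb Z}$ in the supremum norm, with constant $\varepsilon$. The graph of $\theta\mapsto x(\theta)$ is closed in the compact space $Q\times I^{\mathbb Z}$, which gives continuity. The contraction estimate also makes $x(\theta)$ Lipschitz for the supremum norms. Since $H_0'$ and $H_1'$ are uniformly continuous, the implicit function theorem in $\ell^\infty$ gives the last claim. $\square$

Fix $d$ and define

$$X(\theta)=(x_{1-d}(\theta),\dots,x_0(\theta)),\qquad \Lambda_d=X(\Sigma),\qquad v_j=\partial X/\partial\theta_j .$$

## 5. Influence of remote kicks

Write a linear functional on $\mathbb R^d$ as $\langle\ell,X\rangle=\sum_{j=0}^{d-1}\ell_jx_{-j}$, and set $\ell_j=0$ for all other $j$. Put

$$b_j=H'_{\theta_j}\big((c*x)_{-j}\big),\qquad h_j=(H_1-H_0)\big((c*x)_{-j}\big).$$

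Then $|b_j|\le1/(\kappa\mu)$ and $0<\operatorname{dist}(I_0,I_1)\le h_j\le|I|$. The operator $\mathcal Ta=c*(ba)$ has norm at most $\varepsilon$ on $\ell^1$ and on $\ell^\infty$. Let $a\in\ell^1$ solve the adjoint equation

$$a=\ell+c*\sigma,\qquad \sigma_j=b_ja_j .\tag{8}$$

The variation $\xi_j=\delta x_{-j}$ of (7) satisfies $\xi_j=b_j\sum_kc_{k-j}\xi_k+h_j\,\delta\theta_j$. Pairing this equation with $a$ gives

$$\langle\ell,v_j\rangle=h_ja_j .\tag{9}$$

For small $\delta>0$, the operator $\mathcal T$ is also a contraction on $\ell^1$ with the submultiplicative weight $\max(1,e^{-\delta j})$. By the Neumann series, $a$ and $\sigma$ depend continuously on $(\theta,\ell)$ in this space. In particular, they decay exponentially as $j\to-\infty$.

The kernel of $(1-\mathcal T)^{-1}$ is dominated by $\Psi_{j-k}$, where $\Psi=\sum_{n\ge0}p^{*n}$ and $p_j=|c_j|/(\kappa\mu)$. Among $n$ integers with sum $j$, one has modulus at least $|j|/n$. Hence $p^{*n}_j\le Cn^{1+\beta}\varepsilon^{n-1}|j|^{-\beta}$ for $j\neq0$, and

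$$\Psi_j\le C(1+|j|)^{-\beta}.\tag{10}$$

Fix an integer $D\ge1$. **The letter $J$ always denotes a large power of two.** Constants may depend on $\alpha,G,\kappa,d,D$, but not on $\theta,\ell,J$. Define

$$S_i(J)=\sum_{k<J}k^i\sigma_k,\qquad M_J=\max_{0\le i<D}J^{-i}|S_i(J)|,$$

$$E_J=J^{-D}\sum_{k<J}(1+|k|)^D|\sigma_k|,\qquad N_J=M_J+E_J .$$

Let $F^J_j=\sum_{k<J}c_{j-k}\sigma_k$. For $j\ge3J/2$, Taylor's formula and (5) give

$$F^J_j=\sum_{i<D}\frac{(-1)^i}{i!}c^{(i)}(j)S_i(J)+O(J^{-\beta}E_J),\qquad |F^J_j|\le CJ^{-\beta}N_J .\tag{11}$$

The next proposition says that once the first $D$ moments dominate the remainder, they do so on all later scales.

**Proposition 4.** *There is $J_*$ such that the following hold for all $\theta\in Q$ and all $\ell$.*

*(a) For $J\ge J_*$ we have $\sup_{j\ge J}|a_j|\le CJ^{-\beta}N_J$.*

*(b) Suppose $E_{J_1}<M_{J_1}$ for some $J_1\ge J_*$. Then $E_J<M_J\le2^DM_{2J}$ for all $J\ge J_1$. Moreover, $E_J/M_J\to0$ at a rate independent of $\theta$ and $\ell$, for given $J_1$.*

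*(c) Suppose $E_J\ge M_J$ for all $J\ge J_*$. Then $\hat\sigma(z)=\sum\sigma_jz^j$ satisfies $\hat\sigma(e^{i\omega})=O(|\omega|^D)$ as $\omega\to0$.*

**Proof.** (a) By the definition of $E_J$,

$$\sum_{J/4\le k<J}|\sigma_k|\le4^DE_J,\qquad E_{J/4}\le4^DE_J .$$

Consequently $N_{J/4}\le CN_J$. Take $J\ge2d$. For $j\ge J/2$, equation (8) reads

$$a_j=F_j^{J/4}+\sum_{J/4\le k<J/2}c_{j-k}\sigma_k+\sum_{k\ge J/2}c_{j-k}b_ka_k .$$

Iterate this equation on $[J/2,\infty)$ and use $\Psi*|c|\le\kappa\mu\Psi$. We obtain

$$|a_j|\le\|\Psi\|_1\sup_{i\ge J/2}|F^{J/4}_i|+\kappa\mu\sum_{J/4\le k<J/2}\Psi_{j-k}|\sigma_k| .$$

For $j\ge J$, both terms are at most $CJ^{-\beta}N_J$ by (10) and (11).

(b) By (a), $\sum_{J\le k<2J}|\sigma_k|\le CJ^{-\alpha}N_J$. Therefore

$$M_{2J}\ge2^{1-D}M_J-CJ^{-\alpha}N_J,\qquad E_{2J}\le2^{-D}E_J+CJ^{-\alpha}N_J .\tag{12}$$

If $E_J<M_J$ and $J_*$ is large enough, it follows that

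$$M_{2J}\ge\tfrac34\,2^{1-D}M_J,\qquad \frac{E_{2J}}{M_{2J}}\le\frac23\,\frac{E_J}{M_J}+C'J^{-\alpha}<1 .$$

Induction on $J$ proves (b).

(c) Now (12) gives $E_{2J}\le2^{-D}(1+CJ^{-\alpha})E_J$. The product of the factors $1+CJ^{-\alpha}$ over dyadic $J$ converges, so $J^DE_J$ is bounded. Thus $\sum|k|^D|\sigma_k|<\infty$. Also $|S_i(J)|\le J^iE_J\to0$ for $i<D$. All moments of $\sigma$ of order below $D$ vanish, and Taylor's formula proves the claim. $\square$

We now exclude alternative (c) near periodic codes.

**Proposition 5.** *Let $\theta^*\in\Sigma$ be periodic. There are $D$, $J_1\geq J_*$ and $n_0$ such that $E_J<M_J$ for all $J\ge J_1$, all $\ell\ne0$, and all $\theta$ in*

$$\mathcal U=\{\theta\in Q:\ \theta_j=\theta^*_j\text{ for }|j|\le n_0\}.$$

**Proof.** First take $\theta=\theta^*$, with period $q$. By uniqueness in Proposition 3, $b_j$ has period $q$. Also $b_j\ne0$, since the symbols are $0$ or $1$.

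For $z=e^{i\omega}$, form the vectors $\boldsymbol\sigma=(\hat\sigma(\zeta z))_\zeta$ and $\boldsymbol\ell=(\hat\ell(\zeta z))_\zeta$, indexed by the $q$-th roots of unity $\zeta$. Equation (8) becomes

$$\boldsymbol\sigma=\mathsf B(\boldsymbol\ell+\mathsf C\boldsymbol\sigma).$$

Here $\mathsf C=\operatorname{diag}(1/u(\zeta z))$, and $\mathsf B$ is a constant circulant matrix with eigenvalues $b_0,\dots,b_{q-1}$.

Let $\mathsf C_0$ be $\mathsf C$ with the entry for $\zeta=1$ replaced by zero. It is analytic in $\omega$ near $0$, and $\|\mathsf B\mathsf C_0\|\le\varepsilon$. Invert $1-\mathsf B\mathsf C_0$ and take the component $\zeta=1$. This gives

$$\Big(1-\frac{B(\omega)}{u(e^{i\omega})}\Big)\hat\sigma(e^{i\omega})=A_\ell(\omega),\tag{13}$$

where $B$ and $A_\ell$ are analytic near $0$, and $A_\ell$ is linear in $\ell$. The factor in brackets tends to $1$ as $\omega\to0$.

Suppose $A_\ell\equiv0$. Then $\hat\sigma$ vanishes on an arc of the unit circle. It is analytic in $e^{-\delta}<|z|<1$ and continuous up to that circle, so it vanishes identically by Schwarz reflection. Hence $\sigma=0$, then $a=0$, and finally $\ell=0$.

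The subspaces $\{\ell:A_\ell=O(|\omega|^D)\}$ of $\mathbb R^d$ therefore decrease to $\{0\}$. Choose $D$ for which this subspace is trivial. By (13) and Proposition 4(c), each $\ell\ne0$ satisfies $E_J<M_J$ for some $J\ge J_*$.

This strict inequality persists in a neighbourhood of $(\theta^*,\ell)$. By Proposition 4(b), it then holds there on all later scales. A finite cover of the unit sphere $|\ell|=1$, together with homogeneity in $\ell$, completes the proof. $\square$

Fix these $D$ and $\mathcal U$, and define

$$\Pi_J(t)=\sum_{i<D}\frac{(-1)^i\gamma_i}{i!}\,J^{-i}S_i(J)\,t^{-\beta-i}.$$

**Proposition 6.** *There are continuous functions $w_j(\theta)$, independent of $\ell$, with $0<w_-\le w_j\le w_+<\infty$, such that*

$$\langle\ell,v_j\rangle=w_jJ^{-\beta}\big(\Pi_J(j/J)+o(M_J)\big)\qquad(J\to\infty).\tag{14}$$

*The error is uniform in $2J\le j<4J$, $\theta\in\mathcal U$ and $\ell\ne0$.*

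**Proof.** By (5), (11) and Proposition 4(b),

$$F^J_k=J^{-\beta}\big(\Pi_J(k/J)+o(M_J)\big)\qquad\text{uniformly for }k\ge3J/2 .$$

On $[3/2,\infty)$, both $\Pi_J$ and its derivative are bounded by $CM_J$.

Let $\bar a$ equal $a$ on $[J,\infty)$ and zero elsewhere, and put $f=(1-\mathcal T)\bar a$. Then $f_k=F^J_k$ for $k\ge J$. Proposition 4(a) gives $\|f\|_\infty\le CJ^{-\beta}M_J$.

Let $\mathcal G_{jk}$ be the kernel of $(1-\mathcal T)^{-1}$, and put $\lambda_j=\sum_k\mathcal G_{jk}$. By the Neumann series, $\lambda_j$ is continuous in $\theta$ and $|\lambda_j-1|\le\varepsilon/(1-\varepsilon)<1$. For $2J\le j<4J$,

$$|a_j-\lambda_jf_j|\le\sum_k\Psi_{j-k}|f_k-f_j| .$$

For $|k-j|\le\sqrt J$ we have $f_k-f_j=o(J^{-\beta}M_J)$. The remaining weights $\Psi_{j-k}$ have sum $o(1)$. Now (9) gives (14) with $w_j=h_j\lambda_j$. $\square$

## 6. Interior of the delay sets

**Proposition 7.** *For every non-empty open $O\subset\Sigma$, the set $X(O)$ has non-empty interior in $\mathbb R^d$. Consequently, $\Lambda_d$ is the closure of its interior.*

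**Proof.** Choose a periodic $\theta^*\in O$ and apply Proposition 5. Increase $n_0$ so that $\mathcal U\cap\Sigma\subset O$. We first reach an open set using non-integer symbols. We then round these symbols without changing $X$.

*Step 1: levels and clusters.* For $\theta\in\mathcal U$ and $J\ge J_1$, the expression $\|\ell\|_J=J^{-\beta}M_J$ is a norm in $\ell$, depending on $\theta$. Write $\|v\|_J^*$ for the dual norm. Proposition 4(b) gives

$$\|\ell\|_J\le2^{\beta+D}\|\ell\|_{2J}.\tag{15}$$

Put $t_r=2+r/D$ for $r=1,\dots,D$. All $\gamma_i$ are non-zero and the Vandermonde matrix $(t_r^{-i})$ is invertible. Hence $\max_r|\Pi_J(t_r)|\ge M_J/C$.

Let $L$ be an integer, to be chosen in Step 3. *Level $J$* consists of $D$ *clusters*, the $r$-th being the $L$ consecutive integers starting at $\lceil t_rJ\rceil$. For large $J$ these clusters are disjoint and lie in $[2J,4J)$. Let $V_{J,r}$ be the sum of $v_j$ over the $r$-th cluster.

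By (14), there are a constant $C_1$ **independent of $L$** and a scale $J_2=J_2(L)>\max(n_0,J_1)$ such that, for $J\ge J_2$ and $\theta\in\mathcal U$,

$$\|v_j\|^*_J\le C_1\qquad\text{for } j\text{ in level }J,\tag{16}$$

$$\|v_j/w_j-v_k/w_k\|^*_J\le1/L\qquad\text{for } j,k\text{ in one cluster of level }J,\tag{17}$$

$$\max_r|\langle\ell,V_{J,r}\rangle|\ge L\|\ell\|_J/C_1\qquad\text{for all }\ell .\tag{18}$$

In (18) there is no cancellation within a cluster, because all $w_j\ge w_->0$.

*Step 2: compensation by the next level.* Let $V$ be the $d\times D$ matrix with columns $V_{2J,r}$. It has rank $d$ by (18). For $v\in\mathbb R^d$ put

$$\ell=(VV^{\top})^{-1}v,\qquad \tau(\theta,v)=-V^{\top}\ell .$$

Then $\tau$ is continuous and $V\tau=-v$. By (15) and (18), with $C_2=2^{\beta+D}C_1$,

$$|\tau|^2=\langle\ell,v\rangle\le\|v\|^*_J\|\ell\|_J\le\frac{C_2}{L}\|v\|_J^*\,|\tau| .$$

Hence

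$$|\tau(\theta,v)|\le\frac{C_2}{L}\|v\|_J^* .\tag{19}$$

Suppose the symbols of level $J$ move so as to give $X$ the velocity $v$. Moving every symbol in the $r$-th cluster of level $2J$ with velocity $\tau_r(\theta,v)$ then keeps $X$ constant.

*Step 3: rounding one level.* Choose $L$ so that

$$DC_2(w_++C_1)/L\le1/4 .\tag{20}$$

Let $J\ge J_2$, and let $\theta\in\mathcal U$ have all symbols of level $2J$ equal to $1/2$. We claim that the symbols of level $J$ can be made $0$ or $1$ without changing $X(\theta)$. Only levels $J$ and $2J$ are altered.

Suppose a cluster of level $J$ contains two non-integer symbols $\theta_j,\theta_k$. Solve

$$\dot\theta_j=1/w_j(\theta),\qquad\dot\theta_k=-1/w_k(\theta),$$

together with the compensating motion of Step 2. This is a finite-dimensional system with continuous right side. By Peano's theorem, a solution exists until a moving symbol reaches $0$ or $1$, and $X$ is constant along it. Stop when $\theta_j$ or $\theta_k$ becomes an integer, which takes time at most $w_+$. By (17) and (19), each symbol of level $2J$ moves by at most $w_+C_2/L^2$.

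After at most $L-1$ such moves, the cluster has at most one non-integer symbol. Raise it to $1$ at unit speed, again with compensation. By (16) and (19), each symbol of level $2J$ moves by at most $C_1C_2/L$.

Do this for all $D$ clusters. By (20), the total displacement of each symbol of level $2J$ is at most $1/4$. These symbols therefore remain in $[1/4,3/4]$ and never obstruct a move. This proves the claim.

*Step 4: passage to the limit.* Let $\theta^0$ equal $1/2$ on all levels $J\ge J_2$, and equal $\theta^*$ elsewhere. By (18), $X$ is a submersion at $\theta^0$ as a function of the symbols of level $J_2$. Varying only these symbols thus covers an open ball $\mathcal B\subset\mathbb R^d$.

Given $y\in\mathcal B$, start from such a code with $X=y$. Apply Step 3 successively at levels $J_2,2J_2,4J_2,\dots$. Each symbol is altered in at most two stages and ends as $0$ or $1$. The codes converge in the product topology to some $\theta\in\mathcal U\cap\Sigma$, and $X(\theta)=y$ by continuity. Hence $\mathcal B\subset X(O)$.

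For the last assertion, take $O=\Sigma\cap X^{-1}(\mathcal N)$, where $\mathcal N$ is any open neighbourhood of a point of $\Lambda_d$. $\square$

**Remark 3.** The orbits $x(\theta)$, $\theta\in\Sigma$, form a Cantor set on which the dynamics is the full two-shift. No finite delay map is injective on this set. Indeed, since $\Lambda_{d+1}$ has interior, two of its orbits agree at $d$ consecutive times and differ at the next. The embedding theorems [10, 11] do not apply, as they require finite dimension.

## 7. Caputo and Riemann–Liouville initial conditions

It remains to realize the symbolic orbits by solutions of (2), which has only finitely many initial parameters.

**Proposition 8.** *For all sufficiently large $\kappa$ and every $s\in\{0,1\}^{\mathbb N}$, there is a Caputo trajectory with $x_n\in I_{s_n}$ for all $n\ge1$. If $\theta\in\Sigma$ satisfies $\theta_{-n}=s_n$ for $n\ge1$, then $x_n-x_n(\theta)\to0$. For $1<\alpha<2$ the same holds for the Riemann–Liouville map. When $\alpha<2$ and $0\in I$, condition (6) suffices in both cases.*

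**Proof.** For a sequence $x=(x_n)_{n\ge1}$ write $\hat x(z)=\sum_{n\ge1}x_nz^n$. Equation (2) says that

$$\hat x-\hat P=-\kappa\,u\,\widehat{G(x)} .$$

*Caputo case.* Polynomials $P$ of degree less than $\nu$ are admissible initial data, because $\nu\le m$. They correspond exactly to $\hat P=zR(z)(1-z)^{-\nu}$ with $\deg R<\nu$.

For bounded $x$, let $R$ be the Hermite interpolant of $(1-z)^\nu\hat x(z)/z$ at the $\nu$ zeros of $u$ in the disc. This defines $P=P[x]$, a bounded linear function of $x\in\ell^\infty$. The function $(\hat x-\hat P)/u$ is then analytic in the disc and vanishes at $0$. Denote its Taylor coefficients by $(\mathcal Lx)_n$.

By (3), $\hat P/u=O(|1-z|^{\alpha-\nu})$ near $1$, and $\alpha-\nu>-1$. So the Laurent coefficients of $\hat P/u$ just inside the unit circle are the Fourier coefficients of an integrable function. The Riemann–Lebesgue lemma gives

$$(\mathcal Lx)_n=\sum_{k\ge1}c_{n-k}x_k+r_n,\qquad \sup_n|r_n|\le C\|x\|_\infty,\qquad r_n\to0 .\tag{21}$$

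Thus $\mathcal L$ is bounded on $\ell^\infty$, with a norm depending only on $\alpha$. For large $\kappa$, uniformly in $s$, the map

$$x\mapsto\big(H_{s_n}((\mathcal Lx)_n)\big)_{n\ge1}$$

is a contraction of $I^{\mathbb N}$. Its fixed point satisfies $x_n\in I_{s_n}$ and $\mathcal Lx=-\kappa G(x)$. It therefore solves (2) with $P_s=P[x]$.

If $\alpha<2$, then $\nu=1$ and $P[x]\equiv x_1$. Since $\sum c_j=0$, the sequence $\mathcal Lx$ is the convolution of $c$ with $x$ extended by the constant $x_1$ to $k\le0$. The contraction estimates are then those of Proposition 3, so (6) suffices.

*Riemann–Liouville case.* Take $P[x](n)=x_1n^{\alpha-1}$, so that $\hat P=x_1u$. Since $\nu=1$, the function $(\hat x-\hat P)/u=\hat x/u-x_1$ is analytic in the disc and vanishes at $0$. Thus (21) holds with $r_n=0$, and the same contraction argument applies. Here $x$ is extended by zero, so (6) suffices when $0\in I$.

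*Convergence.* Put $\Delta=\limsup_{n\to\infty}|x_n-x_n(\theta)|$. Compare the fixed point equation with (7), using (21) and the summability of $c$. This gives $\Delta\le\varepsilon\Delta$, so $\Delta=0$. $\square$

**Proof of the Theorem.** Choose $\kappa_0$ so that (6) and Proposition 8 hold for $\kappa\ge\kappa_0$. For the sine function and $\alpha<2$, the value $14$ was checked after (6). Part 1 is Proposition 7.

For part 2, take $\theta$ as in Proposition 8. By uniqueness in (7),

$$(x_{n-d+1}(\theta),\dots,x_n(\theta))=X(\theta^{(n)}),\qquad \theta^{(n)}_j=\theta_{j-n}.$$

If $s$ is disjunctive, every finite word occurs in it infinitely often. Every point of $\Sigma$ is then a limit point of $\theta^{(n)}$. Continuity of $X$ and Proposition 8 give $\Omega_d(x)=X(\Sigma)=\Lambda_d$.

For part 3, choose $A>1$ with $\kappa\,u(1/A)\max_I|G'|\le1/2$. Subtract (2) for two trajectories $x,x'$ that stay in $I$. For any fixed norm on the space of initial data,

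$$\sup_nA^{-n}|x_n-x_n'|\le2\sup_nA^{-n}|P(n)-P'(n)|\le C\|P-P'\| .$$

Thus $s_n\ne s_n'$ implies $\|P_s-P_{s'}\|\ge A^{-n}/C'$. A set of initial data of diameter less than $A^{-n}/C'$ therefore corresponds to codes that share their first $n$ symbols. These codes have fair-coin measure at most $2^{-n}$. Disjunctive codes have full measure, so the mass distribution principle gives Hausdorff dimension at least $\log2/\log A$. $\square$

**Remark 4.** For the standard map with $\alpha<2$ and $\kappa\ge18$, one can use the $q=\lfloor\kappa/9\rfloor$ intervals $k\pi+[-\pi/4,\pi/4]$, $0\le k<q$. Their convex hull still satisfies (6). The contraction and continuity arguments of Propositions 3 and 8 are unchanged. A code containing every word in $q$ letters then gives $\Omega_d(x)\supset\Lambda_d$ for all $d$.

Since $u(t)\le t/(1-t)^2$ on $(0,1)$, we may take $A=2\kappa+2$. The initial data used here lie on one line. Those for which the Corollary holds have Hausdorff dimension at least

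$$\frac{\log\lfloor\kappa/9\rfloor}{\log(2\kappa+2)},$$

which tends to $1$ as $\kappa\to\infty$.

## 8. Conclusion

The equivalence of [2] replaces a kicked fractional equation by a map involving all past states. We have shown that, for non-integer order and strong kicks, no continuous finite-step rule and no finite-dimensional Lipschitz model can replace this map. The obstruction is present in single bounded trajectories and persists for all time. Their delay vectors accumulate on an open set in every dimension, whereas at integer order $m$ they lie on a graph over $m$ coordinates.

The theorem concerns symbolically coded trajectories at large kick strength. It does not describe Lebesgue-typical initial data, and it does not decide whether the attractors observed numerically at moderate kick strength [5, 6] have the same property.

## References

1. V. E. Tarasov, G. M. Zaslavsky, "Fractional equations of kicked systems and discrete maps," J. Phys. A 41 (2008) 435101.
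2. V. E. Tarasov, "Differential equations with fractional derivative and universal map with memory," J. Phys. A 42 (2009) 465102.
3. V. E. Tarasov, "Discrete map with memory from fractional differential equation of arbitrary positive order," J. Math. Phys. 50 (2009) 122703.
4. V. E. Tarasov, "General fractional dynamics," Mathematics 9 (2021) 1464.
5. M. Edelman, V. E. Tarasov, "Fractional standard map," Phys. Lett. A 374 (2009) 279–285.
6. M. Edelman, "On fractional generalizations of the logistic map and their applications," arXiv:2503.13256.
7. N. D. Cong, H. T. Tuan, "Generation of nonlocal fractional dynamical systems by fractional differential equations," arXiv:1605.00087.
8. T. S. Doan, P. E. Kloeden, "Semi-dynamical systems generated by autonomous Caputo fractional differential equations," arXiv:1905.09159.
9. Y. Song, "The cost of long memory: state, context, and stability complexity in sequence models," arXiv:2610.08816.
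10. F. Takens, "Detecting strange attractors in turbulence," Lecture Notes in Math. 898 (1981) 366–381.
11. T. Sauer, J. A. Yorke, M. Casdagli, "Embedology," J. Stat. Phys. 65 (1991) 579–616.
12. S. Aubry, G. Abramovici, "Chaotic trajectories in the standard map. The concept of anti-integrability," Physica D 43 (1990) 199–219.
13. S. Bolotin, D. Treschev, "Anti-integrable limit," arXiv:1601.06093.
14. V. Kovač, "On the set of points represented by harmonic subseries," arXiv:2405.07681.
15. V. Kovač, T. Tao, "On several irrationality problems for Ahmes series," arXiv:2406.17593.
16. J. Beck, T. Fiala, "'Integer-making' theorems," Discrete Appl. Math. 3 (1981) 1–8.
17. C. Bonatti, L. J. Díaz, "Persistent nonhyperbolic transitive diffeomorphisms," Ann. of Math. 143 (1996) 357–396.
18. A. Erdélyi et al., *Higher Transcendental Functions*, Vol. I (McGraw-Hill, 1953).
19. T. Kaluza, "Über die Koeffizienten reziproker Potenzreihen," Math. Z. 28 (1928) 161–170.
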